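\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bu}{\bullet}
\newcommand{\ot}{\otimes}
\newcommand{\lon}{\longrightarrow}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\sgn}{\mathit{sgn}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cM}{\mathcal M}
\newcommand{\RG}{\mathcal{RG}raphs}
\newcommand{\ORG}{O\mathcal{RG}raphs}
\newcommand{\twR}{\mathsf{tw}\mathcal{RG}ra}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sY}{\mathsf Y}
\newcommand{\one}{\mathbf 1}

\begin{document}
\sloppy

\title[Universal operations on pre-Calabi-Yau algebras]{Ribbon quivers and universal
operations on pre-Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

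\begin{abstract}
Merkulov's oriented gravity properad acts on the dual cyclic Hochschild complex of every
pre-Calabi-Yau algebra, and its cohomology is given by the moduli spaces of curves. We prove
that, once unlabelled boundaries are allowed, this properad accounts for {\em all}\/ universal
operations on that complex, apart from one unary operation in each positive even degree. We
also classify the universal operations on higher Hochschild complexes, compute the cohomology
of the full complex of ribbon quivers, and give a direct quasi-isomorphism from the oriented
gravity properad to the gravity properad. As applications, we show that the gravity operad of
all genera acts on higher Hochschild cohomology, and we determine the deformation cohomology of
the properad of pre-Calabi-Yau algebras in all loop orders $\geq 2$.
\end{abstract}

\maketitle

\section{\bf Introduction}

In \cite{Me1} S.~Merkulov constructed, for each $d\in\Z$, a dg properad $\ORG_d$ of ribbon
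quivers, the {\em oriented gravity properad}, and established two facts about it.
\begin{itemize}
\item[(a)] It acts on the dual cyclic Hochschild complex $Cyc(A)$ of every pre-Calabi-Yau
(pre-CY) algebra $(A,\pi)$ of degree $d$.
\item[(b)] A zigzag of quasi-isomorphisms connects it with the chain gravity properad
$\RG_{d-1}\subset\twR_{d-1}$ of \cite{Me2}. Hence its cohomology is the compactly supported
cohomology of the moduli spaces $\cM_{g,m+n}$, $m,n\geq1$.
\end{itemize}
Thus moduli spaces of curves supply operations on $Cyc(A)$. In this paper we find all universal
operations on $Cyc(A)$, on the higher Hochschild complex $C(A)$, and on the full complex
$\widehat C(A)=Cyc(A)\oplus C(A)$.

A connected ribbon graph has {\em type}\/ $(g,b,n)$ if it has genus $g$, $b\geq 1$ boundaries
and $n\geq0$ labelled (white) vertices. Put $\kappa=2g-2+b+n$, and call the type {\em stable}\/
if $\kappa>0$. All our complexes split according to the type. The answers are expressed through
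the graded $\bS_b\times\bS_n$-modules
$$
\sH^\bu(g,b,n):=H_c^{\bu+d\kappa-2g-2b+1}(\cM_{g,b+n})\ot\sgn_b^{d}\ot\sgn_n^{d}.
$$

We begin by extending (b). In $\ORG_d$ the sinks of a quiver must be precisely its white
vertices. Without this condition one gets the complex $\RG_d^{or}$, which acts on
$\widehat C(A)$. Its cohomology was known for trees \cite{Me1} and for $n=0$ \cite{Me3}.

\subsection{Theorem}\label{T1}
{\em
\begin{itemize}
\item[(i)] There is an explicit morphism of dg properads $Z:\ORG_d\to\twR_{d-1}$ which is a
quasi-isomorphism in all arities with $n\geq 1$.
\item[(ii)] For every stable type, $H^\bu(\RG_d^{or}(g,b,n))\cong\sH^\bu(g,b,n)$. For
$\emptyset\neq T\subset[n]$, the subquotient spanned by the quivers whose set of sinks is $T$
has cohomology $\sH^{\bu-\#T+1}(g,b,n)\ot\sgn_T$.
\end{itemize}}

The case $T=[n]$ is the main theorem of \cite{Me1}.

By a {\em universal operation}\/ we mean a formula built from $\pi$ and the inputs by
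composition and permutation of tensor factors (see \S\ref{univ}). These are the formal
operations in the sense of N.~Wahl \cite{Wa}. The connected operations
$Cyc(A)^{\ot n}\to Cyc(A)^{\ot m}$ of type $(g,b,n)$ form a complex $\sU_{cyc}(g,b;m,n)$. The
order in which an output reads its arguments is arbitrary here, and need not be related to the
ribbon structure.

Let $\sQ_{cyc}\subset\ORG_d$ be the quasi-isomorphic sub-properad spanned by the quivers without
univalent black vertices. Given such a quiver with $m+f$ boundaries, use $m$ of them as outputs,
as in (a), and attach nothing to the other $f$. This defines a map $\rho$ to the universal
operations.

\subsection{Main Theorem}\label{T2}
{\em Let $m,n\geq1$.
\begin{itemize}
\item[(i)] If $(g,b,n)$ is stable and $f=b-m\geq0$, then
$$
\rho:\ \sQ_{cyc}(g,b,n)_{\bS_f}\lon\sU_{cyc}(g,b;m,n)
$$
is a quasi-isomorphism. Hence
$$
H^\bu(\sU_{cyc}(g,b;m,n))\cong
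\left(H_c^{\bu-b+(d-1)\kappa}(\cM_{g,b+n})\ot\sgn_b^d\ot\sgn_n^{d-1}\right)_{\bS_f}.
$$
\item[(ii)] If $b<m$, then $\sU_{cyc}(g,b;m,n)$ is acyclic.
\item[(iii)] In the remaining case $g=0$, $b=m=n=1$, the cohomology is one-dimensional in each
of the degrees $0,2,4,\ldots$ and vanishes otherwise.
\item[(iv)] Up to homotopy, the disconnected universal operations are spanned by tensor
products of connected ones.
\end{itemize}}

So $\ORG_d$ misses exactly two kinds of operations. The first kind has unlabelled boundaries;
the simplest example is a unary operation of degree $3-d$ coming from $\cM_{0,3}$. The second
kind consists of the classes of positive degree in (iii). The first of them has the same leading
term as Connes' periodicity operator.

\subsection{Theorem}\label{T3}
{\em Let $(g,b,n)$ be stable, $m\geq1$, $n\geq0$ and $f=b-m\geq 0$. The connected universal
operations $\widehat C(A)^{\ot n}\to\widehat C(A)^{\ot m}$ of this type have cohomology
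$\sH^\bu(g,b,n)_{\bS_f}$.

Suppose instead that each input and each output is prescribed to be either $Cyc(A)$ or $C(A)$.
Let $K$ be the set formed by the inputs of the first sort and the outputs of the second sort.
If $K=\emptyset$ there are no operations. Otherwise the cohomology is
$\sH^{\bu-\#K+1}(g,b,n)_{\bS_f}\ot\sgn_K$.

For $b<m$ all these complexes are acyclic.}

\smallskip

It was shown in \cite{Me1} that the genus zero gravity operad acts on higher Hochschild
cohomology. This extends to all genera.

\subsection{Corollary}\label{C1}
{\em The dg operads of connected universal operations (with $n\geq1$ inputs) on $Cyc(A)$ and on
$C(A)[1]$ are quasi-isomorphic. In particular, the gravity operad of all genera,
$\{\bigoplus_g H^\bu(\RG_{d-1}(g,1,n))\}_{n\geq1}$, acts on $H^{\bu+1}(C(A))$, and the
connecting map $H^\bu(Cyc(A))\to H^{\bu+1}(C(A))$ is a morphism of algebras over it.}

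\smallskip

Let $\mathcal{P}re\mathcal{CY}_d$ be the dg properad freely generated by all ribbon corollas of
valence $\geq2$ with at least one output (we keep the $(1,1)$-corolla among them). Let
$\mathsf{Def}$ be the deformation complex of its identity morphism, graded so that deformations
of $\pi$ have degree $d$. Merkulov showed that the deformation cohomology of the pre-CY properad
contains $\prod_gH^\bu(\cM_{g,1})$ \cite{Me4}. For a variant of the properad he computed the
cohomology of the boundary preserving derivations \cite{Me3}.

\subsection{Corollary}\label{C2}
{\em For $2g+f\geq2$, the summand of $\mathsf{Def}$ of genus $g$ with $1+f$ boundaries has
cohomology
$$
\left(H_c^{\bu+d(2g+f-1)-2g-2f-3}(\cM_{g,1+f})\ot\sgn_f^d\right)_{\bS_f}.
$$
These summands exhaust the loop orders $\geq2$.}

\subsection{Earlier work}
The closest precedent for Theorem~\ref{T2} is Wahl's computation of the formal operations on the
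Hochschild chains of open field theories \cite{Wa}. Unlabelled boundaries appear there too, and
the decomposition in \S\ref{breaks} is modelled on her use of partitions. Operations on the
Hochschild chains of pre-CY algebras were constructed in \cite{KTV}. Attaching legs in all
possible ways is the method used for Lie bialgebras in \cite{MW2}.

The degree shift between oriented and ordinary graph complexes was found in \cite{Wi}. The map
$Z$ is a ribbon version of the spanning forest maps of \cite{Z,AZ}, and Lemma~\ref{local} is
close to results of \cite{BW} on complexes of acyclic digraphs. The case $n=0$ of
Theorem~\ref{T1}(ii) is due to Merkulov \cite{Me3}, and a second proof of it is reported in
\cite{Me4}. We include an argument because we need the action of $\bS_b$.

As in \cite{Wa}, an operation counts as trivial only if it is null-homotopic by a universal
homotopy. We do not claim that each non-zero class acts non-trivially on the cohomology of some
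particular algebra over the ground field.

\subsection{Some notation}
The ground field $\K$ has characteristic zero, $[n]=\{1,\ldots,n\}$, and $\sgn_T$ is the sign
representation of the permutations of a set $T$. Every type considered is stable or equal to
$(0,1,1)$.

All our filtrations are given by a non-negative integer which the differential cannot decrease,
and they are complete. So a filtered map which is a quasi-isomorphism on the graded pieces is a
quasi-isomorphism. Coinvariants of finite groups are exact. We may therefore ignore automorphisms
of graphs, and label any finite set of objects preserved by the differential.

\section{\bf Reminder on pre-CY algebras and ribbon quivers}

\subsection{Pre-CY algebras}
Let $A$ be a graded vector space of any dimension. A non-empty cyclic word in the letters
{\em in}\/ and {\em out}\/ determines a space of multilinear maps, with one argument in $A[1]$
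for each {\em in}\/ and one value in $A[2-d]$ for each {\em out}, taken modulo the rotations of
the word. The product of these spaces is $\widehat C(A)$. The words without {\em out}\/ give
$Cyc(A)$, and the others give $C(A)$. Inserting a value of one map into an argument of another
defines a Lie bracket of degree $1-d$ \cite{IKV,KTV}.

A {\em pre-CY structure}\/ is an element $\pi\in C(A)$ of degree $d$ with $[\pi,\pi]=0$ and with
no one-letter component. With the differential $\delta_\pi=[\pi,\ ]$ there is an exact sequence
of complexes
$$
0\lon C(A)\lon\widehat C(A)\lon Cyc(A)\lon0 .
$$
We write $\partial:Cyc(A)\to C(A)[1]$ for its connecting map. As an auxiliary notion, we call
$\pi$ {\em curved}\/ if it is allowed to lie in $\widehat C(A)$, still with no one-letter
components.

\subsection{Ribbon quivers}\label{quivers}
A {\em ribbon quiver}\/ is a connected ribbon graph with directed edges and no directed cycles.
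It has $n$ labelled white vertices and any number of unlabelled black ones. It may have
{\em legs}, that is, unpaired half-edges, each of which is incoming or outgoing. A {\em sink}\/
is a vertex with no outgoing half-edge. A black bivalent vertex is {\em passing}\/ if it has one
incoming and one outgoing half-edge.

An orientation is a monomial $o$ in graded commuting symbols: one of degree $d$ for each black
vertex, and one of degree $1-d$ for each edge. Legs have no symbol. The degree of a quiver is
therefore $(1-d)\kappa$ plus the number of its black vertices.

To {\em split}\/ a vertex $v$, move a non-empty cyclic interval of its half-edges to a new black
vertex $v'$, and join $v$ to $v'$ by a new edge $\ep$ of either direction. If $v$ is black, it
must keep at least one old half-edge, and splittings which differ by exchanging the names $v$
and $v'$ are counted once. The new orientation is
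\begin{equation}\label{sign}
v'\ep\,o\ \ \text{if $v'$ is the tail of $\ep$},\qquad
(-1)^d\,v'\ep\,o\ \ \text{if $v'$ is the head of $\ep$}.
\end{equation}

The complex $\RG^{or}_d(g,b,n)$ is spanned by the legless quivers with labelled boundaries, and
its differential is the sum of all splittings.\footnote{The further terms in the formula of
\cite{Me1} only cancel the splittings which would create a univalent black vertex. We use
$\RG^{or}_d$ merely as a complex: composing along two boundaries at once can create a directed
cycle, although this does not happen in $\ORG_d$.} The quivers with a black sink span a
subcomplex. In the quotient, a white sink stays a sink under the differential. The quivers in
which all white vertices are sinks span $\ORG_d$. Its compositions substitute boundaries into
white vertices and reattach the half-edges to corners in all ways compatible with the cyclic
orders \cite{MW1}.

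Let $\sQ^{cu}\subset\RG_d^{or}$ be spanned by the quivers without univalent black vertices, and
let $\sQ$ be its quotient by the quivers with a black sink. Let $\sQ_T$ be the subquotient of
$\sQ$ in which the set of sinks is $T\subset[n]$. Thus $\sQ_{cyc}=\sQ_{[n]}$.

The dg properad $\twR_d$ is defined by the same rules, with two changes. Edge directions are
arbitrary, and reversing an edge multiplies a graph by $(-1)^d$. Each splitting is taken with
one direction of $\ep$ only. The graphs whose black vertices have valence $\geq3$ span $\RG_d$,
and the inclusion $\RG_d\subset\twR_d$ is a quasi-isomorphism for $n\geq1$
\cite[\S3.4]{Me2}. For stable types,
\begin{equation}\label{known}
H^\bu(\RG_d(g,b,n))\cong H_c^{\bu-b+d\kappa}(\cM_{g,b+n})\ot\sgn_b^{d+1}\ot\sgn_n^d .
\end{equation}
For $d=0$ this is \cite[Theorem A]{Me2}, which rests on \cite{Co}. Passing to general $d$ twists
each graph by the $d$-th power of the determinant of its homology relative to the white
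vertices. This line has degree $-\kappa$. It is canonically $\sgn_b\ot\sgn_n$, because the first
homology of a closed oriented surface is oriented by the intersection form.

\subsection{Universal operations}\label{univ}
An {\em $(m,n)$-diagram}, $m\geq1$, is a ribbon quiver without univalent black vertices,
together with a permutation $\tau$ of its legs which has $m$ cycles. The cycles are labelled by
$\bar1,\ldots,\bar m$ and are called {\em words}. The boundaries are not labelled, and $\tau$ is
arbitrary.

A diagram acts on $f_1,\ldots,f_n\in\widehat C(A)$ as follows. Put $\pi$ at the black vertices
and $f_j$ at the $j$-th white vertex, taking each time the component spelled by the half-edges.
Compose along the edges, and arrange the remaining arguments and values into cyclic words as
$\tau$ prescribes. The result lies in $\widehat C(A)^{\ot m}$, suitably completed if $m\geq2$.
There are finitely many diagrams of a given type, degree and number of legs. Hence infinite sums
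of diagrams of a fixed type and degree also act. These sums are the connected {\em universal
operations}.

To {\em graft}\/ onto a leg, turn it into an edge $\ep$ which joins the old vertex to a new
black vertex $v'$ carrying $j\geq1$ new legs of arbitrary directions. The new legs replace the
old one in its word, in the order in which they are met along the boundary. The orientation is
again given by \eqref{sign}. Put
$$
\delta=\sum\text{splittings}-\sum\text{graftings}.
$$
Splitting a black vertex produces $\frac12[\pi,\pi]$, splitting a white vertex applies
$\delta_\pi$ to an input, and grafting applies $\delta_\pi$ to an output. So $\delta$ is, up to
an overall sign, the natural differential on operations.

Let $\sU^{cu}(g,b;m,n)$ be the resulting complex; it acts for every curved $\pi$. Its quotient
$\sU$ by the diagrams with a black sink is the complex of universal operations on
$\widehat C(A)$ for pre-CY structures. For a diagram $\Ga$ in $\sU$ put
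$$
K(\Ga)=\{\text{white sinks}\}\sqcup\{\text{words containing an outgoing leg}\}.
$$
This set is non-empty, since there are no directed cycles, and $\delta$ can only enlarge it. The
subquotient $\sU_K$ spanned by the diagrams with $K(\Ga)=K$ is the complex of operations in the
second part of Theorem~\ref{T3}. In particular $\sU_{cyc}=\sU_{[n]}$.

\subsection{Two lemmas on bivalent vertices}
We regard the free end of a leg as a univalent vertex, its {\em tip}. A tip is a sink when the
leg is outgoing. Grafting a bivalent vertex is regarded as a splitting of the tip, and the new
leg is regarded as the new edge.

Consider a chain of edges with $k\geq0$ inner bivalent black vertices, possibly ending in a leg
on the right. Its directions form a word in $W^{\ot(k+1)}$, where
$W=\K\langle\rightarrow,\leftarrow\rangle$. Put $u=(\rightarrow)+(\leftarrow)$, and let
$\iota_i$ insert $u$ after the $i$-th letter.

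\subsubsection{\bf Lemma}\label{string}
{\em With suitable orientations, the part of the differential which adds a bivalent vertex to
the chain is $\sum_{i=0}^{k+1}(-1)^i\iota_i$. The cohomology of this complex is spanned by
$u\in W$. The same holds if only one direction is allowed.}

\begin{proof}
Let $v_1,\ldots,v_k$ be the inner vertices and $e_0,\ldots,e_k$ the edges, from left to right.
Use the monomial $(v_1e_0)\cdots(v_ke_{k-1})e_k$, omitting $e_k$ if it is a leg. Multiply it by
$(-1)^d$ for each edge, other than a leg, which points to the right.

Splitting the left end ($i=0$) or $v_i$ inserts the odd block $v'\ep$ after $i$ odd blocks,
which gives $(-1)^i$. Splitting the right end gives $(-1)^d(-1)^k(-1)^{1-d}$, and grafting gives
$-(-1)^k$. This proves the formula. Finally, choose a functional $\lambda$ on $W$ with
$\lambda(u)=1$. Applying $\lambda$ to the first letter contracts the augmented complex
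$\K\to W\to W^{\ot2}\to\cdots$.
\end{proof}

Filter any of the complexes $\sQ^{cu},\sQ,\sQ_T$ by the number of non-passing vertices. The
one-direction case of the lemma shows that the quivers without passing vertices span a
quasi-isomorphic subcomplex.

\subsubsection{\bf Lemma}\label{special}
{\em Suppose that the generators of one of our complexes of quivers are equipped with a
non-empty set of {\em special} edges, and that the differential is the sum of splittings. Suppose
that old edges keep their status under a splitting and that the new edge is never special. Then
the complex is acyclic.}

\begin{proof}
Single out a special edge $e$. We may assume that its tail is not a univalent black vertex;
otherwise we argue symmetrically at its head. Let $t_0\to t_1\to\cdots\to t_k$ be the longest
path of non-special edges such that $t_k$ is the tail of $e$ and $t_1,\ldots,t_k$ are passing.

Filter by the number of black vertices minus $k$. The surviving terms of the differential are
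the $k+1$ splittings of $t_0,\ldots,t_k$ which lengthen the path. They give the same quiver, and
by Lemma~\ref{string} their signs alternate. So the graded complex consists of copies of
$\K\xrightarrow{\cong}\K\xrightarrow{0}\K\xrightarrow{\cong}\cdots$.
\end{proof}

Take the special edges to be those at univalent black vertices. The lemma shows that
$\sQ^{cu}\subset\RG^{or}_d$ and $\sQ_{cyc}\subset\ORG_d$ are quasi-isomorphisms. In the same way
$\sQ_T$ computes the subquotient of Theorem~\ref{T1}(ii).

\section{\bf Cohomology of the complexes of ribbon quivers}

\subsection{Directed subdivisions of a fixed graph}
Let $G$ be a finite connected graph with vertex set $V$. Replace each edge by a chain of directed
edges, in such a way that no directed cycle arises. These subdivisions span a complex
$L^{cu}(G)$, whose differential acts on each chain as in Lemma~\ref{string}.

Let $L(G)$ be its quotient by the subdivisions which have a sink in the interior of a chain. In
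$L(G)$ the set of sinks is a non-empty subset of $V$, and the differential can only enlarge it.
Let $L_{[T,T']}(G)$ be the subquotient in which this set lies between $T$ and $T'$, and put
$L_T=L_{[T,T]}$.

As above, we may discard passing vertices. Each edge of $G$ is then either directed or replaced
by $\leftarrow\!\bu\!\rightarrow$. So a generator of $L(G)$ is an acyclic set $S$ of directed
edges of $G$. The differential is the signed sum over deleting one element of $S$.

\subsubsection{\bf Lemma}\label{local}
{\em
\begin{itemize}
\item[(i)] If $\emptyset\neq T\subsetneq T'$, then $L_{[T,T']}(G)$ is acyclic.
\item[(ii)] If $T\neq\emptyset$, then $H^\bu(L_T(G))$ is one-dimensional. It lies in the top
degree, where the generators $S$ are the spanning forests directed towards the root set $T$.
\item[(iii)] If $\emptyset\neq N\subset V$, then the projections
$L^{cu}(G)\to L(G)\to L_{[\emptyset,N]}(G)$ are quasi-isomorphisms.
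\end{itemize}}

\begin{proof}
(i) We use downward induction on $\#T$. Choose an edge $e$ joining a vertex $v\notin T$ to $T$,
and direct it towards $T$. The opposite direction does not occur in $L_{[T,T']}$. Adding $e$ to
$S$ creates no cycle, because its head is a sink. Adding or deleting $e$ affects only whether $v$
is a sink.

If $v\in T'$, deleting $e$ is therefore a bijection from the generators containing $e$ to the
others, and the complex is the cone of an isomorphism. If $v\notin T'$, then $L_{[T,T']}$ is the
quotient of $L_{[T,T'\cup v]}$ by $L_{[T\cup v,T'\cup v]}$. The first of these is acyclic by the
previous case, and the second by induction.

(ii) By (i), each connecting map $H^\bu(L_T)\to H^{\bu+1}(L_{T\cup v})$ is an isomorphism. The
complex $L_V$ is spanned by $S=\emptyset$. So $H^\bu(L_T)$ is one-dimensional and lies in the
degree where $\#S=\#(V\setminus T)$. Every vertex outside $T$ needs an outgoing edge. Hence this
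is the top degree, and $S$ is a rooted forest.

(iii) Filter the kernel of the first map by the number of interior sinks. Declaring these sinks
to be vertices gives a subdivision $G'$ of $G$ with a set $B\neq\emptyset$ of new vertices. The
corresponding graded piece is $L_{[B,B\cup V]}(G')$. Filter the kernel of the second map by the
cardinality of the set $B\neq\emptyset$ of sinks outside $N$. The graded pieces are
$L_{[B,B\cup N]}(G)$. All these complexes are acyclic by (i).
\end{proof}

\subsection{Proposition}\label{sinks}
{\em Let $X$ be $\sQ$ (with $n\geq1$) or $\sU$.
\begin{itemize}
\item[(i)] The projection $X^{cu}\to X$ is a quasi-isomorphism, and it is so on each graded
piece of the filtration by the number of legs.
\item[(ii)] For $K\neq\emptyset$ and $i\notin K$, the connecting map $X_K\to X_{K\cup i}[1]$ is a
quasi-isomorphism.
\item[(iii)] For $K\neq\emptyset$ there is an isomorphism
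$H^\bu(X_K)\cong H^{\bu-\#K+1}(X)\ot\sgn_K$, compatible with relabellings.
\end{itemize}}

\begin{proof}
Filter by the number of legs, and then by the number of black vertices of valence $\geq3$. The
remaining differential only creates bivalent vertices. It preserves the {\em skeleton}\/ $G$,
obtained by erasing the bivalent black vertices and forgetting directions.

Let $N\neq\emptyset$ be the set of white vertices and tips of $G$. The graded piece of $X^{cu}$
over $G$ is $L^{cu}(G)$, and that of $X$ is $L_{[\emptyset,N]}(G)$. Lemma~\ref{local}(iii) gives
(i).

For (ii), let $N_i\subset N$ consist of the white vertex $i$, or of the tips in the word $i$.
Consider the subquotient $X_K\oplus X_{K\cup i}$ of $X$. Filter it further by the cardinality of
the set $T$ of sinks outside $N_i$. This set is non-empty because $K\neq\emptyset$. The graded
pieces are $L_{[T,T\cup N_i]}(G)$, so the subquotient is acyclic.

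For (iii), filter $X$ by $\#K$. The first page is $\bigoplus_{K\neq\emptyset}H^\bu(X_K)$. Its
differential is the sum of the connecting maps, which anticommute and are isomorphisms by (ii).
Hence there is a graded space $H$ with compatible identifications
$H^\bu(X_K)=H^{\bu-\#K+1}\ot\sgn_K$, under which the first page is $H$ tensored with the cochain
complex of a simplex. It follows that $H^\bu(X)=H^\bu$.
\end{proof}

\subsection{The forest map}\label{forest}
Call a generator $\Ga$ of $\ORG_d$ {\em forest-like}\/ if each black vertex either has exactly
one outgoing edge or is a bivalent source. Put $Z(\Ga)=0$ if $\Ga$ is not forest-like. Otherwise
let $Z(\Ga)$ be the graph $\bar\Ga$ obtained by erasing the bivalent sources.

To orient $\bar\Ga$, write the orientation of $\Ga$ as a product of blocks of two kinds:
\begin{itemize}
\item a vertex with its only outgoing edge, $(ve)$, which is sent to $(\bar v\bar e)$;
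\item a bivalent source with its two edges, $(se'e'')$, which is sent to the edge running from
the head of $e'$ to the head of $e''$.
\end{itemize}
The degrees of these blocks, $1$ and $2-d$, are preserved. Exchanging $e'$ and $e''$ gives
$(-1)^{d-1}$ on both sides. So $Z$ is well defined.

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
Composition does not change the number of outgoing edges at any black vertex. Hence a term of a
composite is forest-like exactly when both factors are forest-like and no half-edge has been
reattached to a bivalent source. These terms correspond to the terms of the composite of the
images. So $Z$ respects compositions.

Next, let $\Ga'$ be a forest-like term of $\delta\Ga$, with new edge $\ep$. There are two cases.

Suppose that the tail of $\ep$ has one outgoing edge. Then $\Ga$ is forest-like, and the vertex
which was split is white or has one outgoing edge. Each splitting of a vertex of $\bar\Ga$ lifts
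to exactly one such splitting, with the same sign by \eqref{sign}. These terms add up to
$\delta Z(\Ga)$.

Suppose that the tail of $\ep$ is a bivalent source $s$. Then the vertex $v$ which was split has
two outgoing edges $e,e'$, and $s$ may take over either of them. If it takes $e'$, then
$$
s\ep\cdot vee'=-(ve)(s\ep e')\longmapsto-\bar v\,\bar e\,\bar e'.
$$
If it takes $e$, we get $-(-1)^{d-1}\bar v\,\bar e'\,\bar e=\bar v\,\bar e\,\bar e'$. The two
terms cancel. So $Z$ is a chain map.

It restricts to a map from the quivers without univalent black and passing vertices to
$\RG_{d-1}$, and it is enough to show that this restriction is a quasi-isomorphism. Filter both
sides by the number of black vertices of valence $\geq3$. Over a skeleton $G$ we get a chain map
$L_{[n]}(G)\to\K\cdot G$ which is non-zero on each rooted forest. It is a quasi-isomorphism by
Lemma~\ref{local}(ii).
\end{proof}

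\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Let $n\geq1$. Part (i) and \eqref{known} give
$H^\bu(\sQ_{[n]})\cong\sH^{\bu-n+1}\ot\sgn_n$. Proposition~\ref{sinks} gives the rest.

Let $n=0$. Following \cite{Z}, consider the quivers with a single sink $x$ in which every other
vertex is as in a forest-like quiver. Put $Z_x(o\,x)=\bar o\,\bar x$, where $o$ is a product of
blocks. Define $Z^0=(\val(x)-2)Z_x$ on these quivers and $Z^0=0$ on all others.

This is a chain map $\sQ^{cu}\to\twR_{d-1}$ of degree $-1$. Indeed, the argument above applies,
with one addition: a splitting of $\bar x$ lifts in two ways, and the weights $\val-2$ of the two
new vertices add up to $\val(x)-2$. Note that an edge from a bivalent source to the sink cannot
be the new edge, since contracting it would leave no sink.

Discard passing vertices and filter as before. Over a skeleton $G$ the map becomes
$\sum_{x\in V}(\val(x)-2)Z_x$. By Lemma~\ref{local}, $H^\bu(L^{cu}(G))$ is spanned by one
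cocycle $c$, and $Z_x(c)\neq0$ for all $x$.

We claim that $Z_x(c)$ does not depend on $x$. On forests with two roots $x\neq y$ put
$Z_{xy}(o\,xy)=\bar o\,\bar x\bar y$. This map vanishes on the coboundaries of $L_{\{x,y\}}(G)$,
by the cancellation above. Exchanging $x$ and $y$ costs $(-1)^d$ in the source and $(-1)^{d-1}$
in the target, so $Z_{xy}=-Z_{yx}$. Take a tree with root $y$ and orientation $o\,(xe)\,y$. The
term of its differential in which $x$ becomes a sink is $(-1)^{|o|}o\,(s\ep e)\,xy$, and $Z_{xy}$
sends it to $(-1)^{|o|}Z_y(o\,(xe)\,y)$. Hence $0=Z_{xy}(\delta c)=\pm(Z_y(c)-Z_x(c))$, as
claimed.

Since $\sum_x(\val(x)-2)=2\kappa\neq0$, the map $Z^0$ induces
$H^\bu(\sQ^{cu})\cong H^{\bu-1}(\RG_{d-1})$. By \eqref{known} this is $\sH^\bu(g,b,0)$.
\end{proof}

\section{\bf Universal operations and the moduli spaces $\cM_{g,b+n}$}

In \S\S\ref{marked}--\ref{breaks} we treat two cases at once. In the {\em curved case}\/ there is
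no condition on sinks or legs. In the {\em cyclic case}\/ the sinks are precisely the white
vertices and all legs are incoming. Accordingly, $(\sQ^*,\sU^*)$ stands for
$(\sQ^{cu},\sU^{cu})$ or for $(\sQ_{cyc},\sU_{cyc})$.

\subsection{Quivers with marked legs}\label{marked}
Let $\sV$ be the complex of infinite sums of quivers of a given type with any number of legs,
with labelled boundaries, and with no univalent black vertices. There are no words. A fixed
number of the legs carry labelled {\em marks}, each of the first or the second kind. The
differential is the sum of splittings minus the sum of graftings. When one grafts onto a marked
leg, a mark of the first kind passes to the first new leg. For a mark of the second kind one sums
over all new legs.

The set $J$ of boundaries which carry legs is preserved, so $\sV=\bigoplus_J\sV_J$. If there are
no marks, define $\rho_J:\sQ^*\to\sV_J$ by inserting legs into the corners in all possible ways,
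at least one into each boundary from $J$ and none elsewhere. In the cyclic case this is the
action of \cite{Me1} written formally, and $\rho$ is induced by $\rho_{\{\bar1,\ldots,\bar m\}}$.

\subsubsection{\bf Proposition}\label{legs}
{\em
\begin{itemize}
\item[(i)] If there is a mark of the first kind, then $\sV$ is acyclic.
\item[(ii)] If there are no marks and the type is stable, then each $\rho_J$ is a
quasi-isomorphism.
\item[(iii)] Suppose that there is one mark, of the second kind. Then the projection of
$\sV_{\{\bar1\}}$ onto the quivers with only one leg is a quasi-isomorphism.
\end{itemize}}

\subsection{The complex of a corner}
The {\em core}\/ of a generator of $\sV$ is the smallest connected subgraph which contains all
white vertices, all cycles and all marked legs. Under the hypotheses of the proposition, every
vertex of the core has a half-edge in the core, and every black one has at least two.

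The rest of the quiver consists of planar trees ending in unmarked legs, which grow from the
corners of the core. We call these trees {\em antennas}; a bare leg is an antenna too. In the
cyclic case all antennas are directed towards the core, for otherwise they would contain a black
sink. In both cases, therefore, the antennas can be chosen independently of the core and of each
other.

Filter $\sV$ by the number of vertices of the core. The graded piece over a given core is the
completed tensor product of copies of one complex $\sC$, one copy for each corner. The complex
$\sC$ is generated by finite sequences of antennas. Its differential splits vertices of antennas,
grafts onto their legs, and collects consecutive antennas at a new vertex. Let $\one\in\sC$ be
the empty sequence. Let $\omega\in\sC$ be the sum of all sequences of bare legs, of all lengths
$\geq0$ and with all allowed directions.

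\subsubsection{\bf Lemma}\label{corner}
{\em The elements $\one$ and $\omega$ are cocycles, and they form a basis of $H^\bu(\sC)$.}

\begin{proof}
Each term of $\delta\omega$ has one vertex, which carries $j\geq1$ consecutive legs. It arises
once from a splitting and once, with the opposite sign, from a grafting. So $\omega$ is a
cocycle.

The empty sequence spans a direct summand. Filter the other summand by the number $r\geq1$ of
legs. For fixed $r$, filter by the number of vertices of valence $\geq3$ in the antennas. By
Lemma~\ref{string}, the first page is spanned by sequences of planar trees with $r$ legs in
total, with all vertices of valence $\geq3$, and with $u$ on every edge and leg.

For $r=1$ this page is spanned by the leading term of $\omega-\one$. For $r\geq2$ it is acyclic.
Indeed, collecting all antennas at one new vertex is a bijection from the sequences of length
$\geq2$ to the sequences of length $1$. It is the only part of the differential which survives
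if we filter by the number of vertices, not counting the base vertex of a solitary antenna.
\end{proof}

\subsection{Proof of Proposition~\ref{legs}}
Let $\sY\subset\sV$ be spanned by the cores in which each corner is filled with $\one$ or with
$\omega$. We call this element the {\em colour}\/ of the corner.

Cutting $\omega$ in two in all possible ways gives $\omega\ot\omega$, and cutting $\one$ gives
$\one\ot\one$. Together with Lemma~\ref{corner}, this shows that $\sY$ is a subcomplex. Its
differential has terms of two sorts.
\begin{itemize}
\item A vertex of the core is split, and the pieces of each corner which has been cut inherit
its colour.
\item A bivalent vertex is grafted onto a marked leg. Its two corners, in the order of the
boundary, get the colours $(\one,\omega)$ for a mark of the first kind and $(\omega,\omega)$ for
a mark of the second kind.
\end{itemize}
We give the two sides of the tip of a marked leg this same pair of colours. Then the second
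operation is a splitting of the tip in which colours are inherited. By Lemma~\ref{corner} and the
filtration above, the inclusion $\sY\subset\sV$ is a quasi-isomorphism.

Regard marked legs as edges. Each side of an edge has a colour at either end. Call an edge
{\em special}\/ if these two colours differ on at least one of its sides. A new edge is never
special, and old edges keep their status. Hence $\sY=\sY_0\oplus\sY_{sp}$, where $\sY_0$ is
spanned by the generators without special edges. The summand $\sY_{sp}$ is acyclic by
Lemma~\ref{special}. Its proof applies unchanged, because the colours are constant along each
side of a path of non-special edges. So $\sY_0\to\sV$ is a quasi-isomorphism.

Suppose that there is a mark of the first kind. Walking along the boundary, we leave its tip with
the colour $\omega$. We reach the next tip of the first kind, possibly the same one, with the
colour $\one$. The colour must change along some edge on the way. So $\sY_0=0$, which proves (i).

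Suppose that there are no marks. In $\sY_0$ each boundary has a single colour. So $\sY_0$ is a
sum of copies of $\sQ^*$, one for each set $J$ of boundaries of colour $\omega$. The copy indexed
by $J$ is embedded by $\sum_{J'\subset J}\rho_{J'}$. After a triangular change of basis in
$\sY_0$, the embedding becomes $\bigoplus_J\rho_J$. This proves (ii).

In the situation of (iii), restrict to the summand in which the marked leg lies on the boundary
$\bar1$. This boundary must have the colour $\omega$. The same change of basis shows that filling
it with $\omega$ is a quasi-isomorphism from the complex of one-legged quivers to
$\sV_{\{\bar1\}}$. This map is a section of the projection. \hfill$\square$

\subsection{Words versus boundaries}\label{breaks}
In a diagram, let $\sigma$ be the permutation which takes each leg to the next leg on the same
boundary. Call a leg $y$ a {\em break}\/ if $\sigma^{-1}(y)\neq\tau^{-1}(y)$.

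Splitting changes neither $\sigma$ nor $\tau$. Grafting replaces a leg by legs which are
consecutive for both permutations. The first of them is a break if and only if the old leg was,
and no other break appears or disappears. Hence $\sU^*$ splits according to the number $s$ of
breaks, and breaks behave as marks of the first kind.

Let $s\geq1$ and let $Y$ be the set of breaks. For $y\in Y$, let $\sigma_Y(y)$ be the next break
on its boundary, and let $\tau_Y(y)$ be the next break in its word. Starting from a break, the
word and the boundary run through the same legs until the next break is reached. A word without
breaks is the set of all legs of one boundary, in their natural order. So $\tau$ can be recovered
from $Y$ and $\tau_Y$, and the only constraint is that $\tau_Y(y)\neq\sigma_Y(y)$ for all $y$.

The differential preserves $\sigma_Y$, $\tau_Y$, the set of boundaries which carry legs, and the
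labels of the words. Label the breaks and the boundaries. The part of $\sU^*$ with $s$ breaks
then becomes a finite sum of direct summands of the complex $\sV$ with $s$ marks of the first
kind. It is acyclic by Proposition~\ref{legs}(i).

If $s=0$, the $m$ words are $m$ distinct boundaries, and the other $f=b-m$ boundaries have no
legs. This part of $\sU^*$ is $(\sV_{\{\bar1,\ldots,\bar m\}})_{\bS_f}$, and it is zero if
$b<m$. By Proposition~\ref{legs}(ii), for every stable type with $b\geq m$,
\begin{equation}\label{main}
\rho:\ \sQ^*(g,b,n)_{\bS_f}\lon\sU^*(g,b;m,n)\quad\text{is a quasi-isomorphism.}
\end{equation}

\subsection{Proofs of Theorems~\ref{T2} and \ref{T3}}
In the curved case, \eqref{main} and Theorem~\ref{T1}(ii) compute $H^\bu(\sU^{cu})$, and
\S\ref{breaks} shows that it vanishes for $b<m$. Proposition~\ref{sinks} then gives
Theorem~\ref{T3}. In the cyclic case, the same results give parts (i) and (ii) of
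Theorem~\ref{T2}.

For part (iii) we may assume that there are no breaks. Filter by the number $r$ of legs, and
discard passing vertices by Lemma~\ref{string}. What remains is a white vertex with a cyclic
sequence of rooted planar trees. This is the weight $r$ part of Connes' complex of the free
$A_\infty$-algebra on one generator $x$ of degree $1$.

That algebra is quasi-isomorphic to the free associative algebra $x\K[x]$. The cyclic homology of
a free non-unital associative algebra is its quotient by graded commutators \cite[\S3.1]{Lo},
which here is spanned by the odd powers of $x$. The class of $x^r$ is represented by a binary
tree with $r-1$ black vertices, so it has degree $r-1$. All these degrees are even, and the
spectral sequence degenerates.

For part (iv), observe that in the cyclic case each component of a disconnected diagram contains
a white vertex. Breaks are defined as before, and a word may now pass through several components.
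After labelling, the part with $s\geq1$ breaks is a sum of direct summands of completed tensor
products of complexes $\sV$, one for each component. At least one factor is acyclic by
Proposition~\ref{legs}(i). A diagram without breaks has each of its words on a single component,
so it is a tensor product of connected diagrams. \hfill$\square$

\subsection{Proof of Corollary~\ref{C1}}
For $n\geq1$, take the sums over all types of the complexes $\sU_{\{\bar1\}}$, $\sU_{[n]}$ and
$\sU_{[n]\cup\bar1}$ with $m=1$. We regard them as the complexes of operations
$$
\mathcal P(n):\ C[1]^{\ot n}\to C[1],\qquad
\mathcal Q(n):\ Cyc^{\ot n}\to Cyc,\qquad
\mathcal N(n):\ Cyc^{\ot n}\to C[1].
$$
Substituting one diagram into one white vertex of another creates no directed cycle, and it adds
the loop orders. So $\mathcal P$ and $\mathcal Q$ are dg operads, $\mathcal N$ is a
$\mathcal P$-$\mathcal Q$-bimodule, and $\partial\in\mathcal N(1)$ is a cocycle of degree zero.

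Up to sign, the map $q\mapsto\partial\circ q$ is the connecting map from $\sU_{[n]}$ to
$\sU_{[n]\cup\bar1}$. Likewise, $p\mapsto p\circ(\partial,\ldots,\partial)$ is a composite of $n$
connecting maps. Both are quasi-isomorphisms by Proposition~\ref{sinks}(ii). A bimodule with such
an element is called a quasi-torsor. By \cite[Theorem 1]{CW}, its existence implies that
$\mathcal P$ and $\mathcal Q$ are connected by a zigzag of quasi-isomorphisms of dg operads.

On cohomology, each class $q$ has a unique partner $p$ with
$\partial\circ q=p\circ(\partial,\ldots,\partial)$. By uniqueness, $q\mapsto p$ is an isomorphism
of operads, and by construction $\partial$ intertwines the two actions. By Theorems~\ref{T1}(i)
and \ref{T2}, the gravity operad of all genera is a suboperad of $H^\bu(\mathcal Q)$.
\hfill$\square$

\subsection{Proof of Corollary~\ref{C2}}
An element of $\mathsf{Def}$ assigns to each generating corolla a sum of quivers with black
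vertices only, whose legs are identified with those of the corolla. So the summand in question is
the subcomplex of $\sU(g,1+f;1,0)$ spanned by the diagrams with at least two legs.

By Proposition~\ref{sinks}(i) we may pass to the curved case. By \S\ref{breaks} we may assume
that there are no breaks, since a diagram with a break has at least two legs. Write $\sV$ for the
complex $\sV_{\{\bar1\}}$ without marks, and let the superscript $\geq2$ indicate at least two
legs. We have to compute $H^\bu(\sV^{\geq2})_{\bS_f}$.

Let $\sB'$ and $\sB$ be the complexes $\sV_{\{\bar1\}}$ with one mark, of the first and of the
second kind respectively. There is a version of Connes' exact sequence,
$$
0\lon\sV\lon\sB\xrightarrow{\ 1-t\ }\sB'\lon\sV\lon0 .
$$
The first map sums over all choices of a marked leg, $t$ moves the mark to the next leg, and the
last map forgets the mark. The map $1-t$ commutes with grafting onto the marked leg because the
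sum over the new legs telescopes. For a fixed quiver with $r$ legs, the sequence is the augmented
cellular complex of a circle with $r$ vertices, so it is exact.

The complex $\sB'$ is acyclic by Proposition~\ref{legs}(i), so
$H^\bu(\sB/\sV)\cong H^{\bu-1}(\sV)$. The complex $\sB^{\geq2}$ is acyclic by
Proposition~\ref{legs}(iii). Since $\sB/\sV=\sB^{\geq2}/\sV^{\geq2}$, we also have
$H^\bu(\sB/\sV)\cong H^{\bu+1}(\sV^{\geq2})$. By Proposition~\ref{legs}(ii) and
Theorem~\ref{T1}(ii),
$$
H^\bu(\sV^{\geq2})\cong H^{\bu-2}(\sV)\cong\sH^{\bu-2}(g,1+f,0).
$$
All these isomorphisms are $\bS_f$-equivariant. Taking coinvariants gives the stated formula.
\hfill$\square$

\begin{thebibliography}{MW2}

\bibitem[AZ]{AZ} A.~Andersson and M.~\v Zivkovi\'c, {\em Hairy graphs to ribbon graphs via a
fixed source graph complex}, arXiv:1912.09438.

\bibitem[BW]{BW} A.~Bj\"orner and V.~Welker, {\em Complexes of directed graphs}, SIAM J. Discrete
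Math. {\bf 12} (1999), 413--424.

\bibitem[CW]{CW} R.~Campos and T.~Willwacher, {\em Operadic torsors}, arXiv:1412.3614.

\bibitem[Co]{Co} K.~Costello, {\em A dual point of view on the ribbon graph decomposition of
moduli space}, Geom. Topol. {\bf 11} (2007), 1637--1652.

\bibitem[IKV]{IKV} N.~Iyudu, M.~Kontsevich and Y.~Vlassopoulos, {\em Pre-Calabi-Yau algebras as
noncommutative Poisson structures}, J. Algebra {\bf 567} (2021), 63--90.

\bibitem[KTV]{KTV} M.~Kontsevich, A.~Takeda and Y.~Vlassopoulos, {\em Pre-Calabi-Yau algebras and
topological quantum field theories}, arXiv:2112.14667.

\bibitem[Lo]{Lo} J.-L.~Loday, {\em Cyclic homology}, 2nd edition, Springer, 1998.

\bibitem[Me1]{Me1} S.~Merkulov, {\em Pre-Calabi-Yau algebras and oriented gravity properad},
arXiv:2501.11158.

\bibitem[Me2]{Me2} S.~Merkulov, {\em Gravity properad and moduli spaces $\cM_{g,n}$},
arXiv:2108.10644.

\bibitem[Me3]{Me3} S.~Merkulov, {\em A complex of ribbon quivers and $\cM_{g,m}$},
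arXiv:2503.02020.

\bibitem[Me4]{Me4} S.~Merkulov, {\em On dg properads of pre-CY algebras}, arXiv:2607.10290.

\bibitem[MW1]{MW1} S.~Merkulov and T.~Willwacher, {\em Props of ribbon graphs, involutive Lie
bialgebras and moduli spaces of curves}, arXiv:1511.07808.

\bibitem[MW2]{MW2} S.~Merkulov and T.~Willwacher, {\em Deformation theory of Lie bialgebra
properads}, arXiv:1512.05252.

\bibitem[Wa]{Wa} N.~Wahl, {\em Universal operations in Hochschild homology}, arXiv:1212.6498.

\bibitem[Wi]{Wi} T.~Willwacher, {\em The oriented graph complexes}, arXiv:1308.4006.

\bibitem[Z]{Z} M.~\v Zivkovi\'c, {\em Multi-directed graph complexes and quasi-isomorphisms
between them I: oriented graphs}, arXiv:1703.09605.

\end{thebibliography}

\end{document}
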